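\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sh}{shape}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ins}{Ins}

\begin{document}

\title[Steinberg theory of type AIII from a single permutation]{The generalized Steinberg map and the exotic moment map from a single permutation}
\author{Claude}
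\date{Autonomous unpublished manuscript}

\begin{abstract}
Fresse and Nishiyama attached two nilpotent orbits to each orbit of $\GL_n\times\GL_n$ on a double flag variety of type AIII. For the orbits indexed by partial permutations, they calculated both by algorithms of Robinson--Schensted type.

We give a short proof of their theorem. The conormal space of an orbit is a copy of $\fn\cap{}^w\fn$ for a single permutation $w$, and every product of blocks of a conormal vector can be read off from a power of the corresponding matrix. All the formulas then follow together from Steinberg's classical theorem.

The argument applies without change to every orbit, and to $\GL_p\times\GL_q$. It also yields the irreducible components of the exotic nilpotent variety.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\fn$ be the space of strictly upper triangular complex $n\times n$ matrices, and let $w$ be a permutation. The space $\fn\cap{}^w\fn$, where ${}^w\fn=w\fn w^{-1}$, is conormal to the $\GL_n$-orbit of pairs of flags in relative position $w$. Steinberg \cite{St} showed that the Jordan type of its generic element is the Robinson--Schensted shape of $w$. Fresse and Nishiyama \cite{FN1} carried this construction over to symmetric pairs and worked it out in type AIII. Our purpose is to give a short proof of their results. We first recall the setting.

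\subsection{}\label{s:setting}
Let $V=V^+\oplus V^-$ be a complex vector space, where $V^+$ and $V^-$ have bases $e_1^+,\dots,e_p^+$ and $e_1^-,\dots,e_q^-$. Put $K=\GL(V^+)\times\GL(V^-)$. An endomorphism $x$ of $V$ has four blocks $x_{\eps\eta}:V^\eta\to V^\eps$, where $\eps,\eta\in\{+,-\}$. The Cartan decomposition $\mathfrak{gl}(V)=\fk\oplus\fs$ splits $x$ into
\[
x^\theta=x_{++}+x_{--}\qquad\text{and}\qquad x^{-\theta}=x_{+-}+x_{-+}.
\]
The group $K$ has finitely many orbits on the double flag variety
\[
\fX=\mathrm{Fl}(V^+)\times\mathrm{Fl}(V^-)\times\mathrm{Gr}_r(V).
\]
The conormal bundle of an orbit is the part lying over that orbit of the \emph{conormal variety}
\[
\cY=\{(F^+,F^-,W,x):\ \im x\subset W\subset\ker x,\ \ x_{\eps\eps}F^\eps_i\subset F^\eps_{i-1}\ \text{for all }\eps,i\}.
\]
Let $\pi_\fk$ and $\pi_\fs$ send a point of $\cY$ to $x^\theta$ and to $x^{-\theta}$. They take values in the nilpotent cones $\cN_\fk$ and $\cN_\fs$; for $\pi_\fs$ this will come out of our proof. Both cones have finitely many $K$-orbits, so each image of a conormal bundle contains a dense orbit. This defines the \emph{symmetrized} and the \emph{exotic moment maps}
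\[
\Xi_\fk:\fX/K\to\cN_\fk/K,\qquad \Xi_\fs:\fX/K\to\cN_\fs/K.
\]
Their values are written as pairs of partitions and as signed Young diagrams, respectively.

\subsection{}\label{s:main}
The setting of \cite{FN1} is $p=q=r=n$. A \emph{partial permutation} is an $n\times n$ matrix $\tau$ of $0$'s and $1$'s with at most one $1$ in each row and column. Its $1$'s occupy the positions $(\sigma(j),j)$ for a bijection $\sigma:J\to I$. Let $M$ and $L'$ be the sets of indices of its zero columns and zero rows, and put $s=|M|=|L'|$.

The standard flags and the subspace $\{(\tau v,v):v\in\mathbb{C}^n\}$ determine a $K$-orbit in $\fX$, whose images we denote by $\Xi_\fk(\tau)$ and $\Xi_\fs(\tau)$. The \emph{generalized Steinberg map} $\Phi$ sends $\tau$ to the pair of Jordan types of $\tau y$ and $y\tau$, where $y$ is generic in
\[
\{y:\ \tau y\in\fn,\ y\tau\in\fn\}.
\]
This is the conormal space at $\tau$ for the two-sided action of the upper triangular group on matrices.

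With the tableau notation of Section~\ref{s:tableaux}, in which $[X]$ is the column with entries $X$, put
\[
T_1=\RS_1(\sigma)*[L'],\qquad T_2=[M]*\RS_2(\sigma).
\]
Let $\lambda$, $\mu$, $\nu$ be the shapes of $T_1$, $T_2$, $\RS_1(\sigma)$. Extend $\RS_2(\sigma)$ to a tableau $\widehat T_2$ of shape $\lambda$ by writing $n+1,\dots,n+s$ in the boxes of $\lambda\setminus\nu$ from top to bottom, and put
\[
S=\sh([M]*\widehat T_2)\setminus(1^s).
\]
By definition, $S$ is the shape of the skew tableau built by the operation $\bigtriangleup$ of \cite[Definition 10.1]{FN1}. We write $\#\lambda_{\le k}$ for the number of boxes in the first $k$ columns of a diagram, and $\#\Lambda_{\le k}(\eta)$ for the number of signs $\eta$ in the first $k$ columns of a signed diagram. Here is the main theorem of Fresse and Nishiyama.

\begin{theorem}[{\cite[Theorems 7.4, 7.6, 9.1, 10.4]{FN1}}]\label{T:main}
Let $\tau$ be a partial permutation.
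\begin{enumerate}
\item We have $\Xi_\fk(\tau)=\Phi(\tau)=(\lambda,\mu)$.
\item The signed Young diagram $\Lambda=\Xi_\fs(\tau)$ is given, for $k\ge1$, by
\begin{align*}
\#\Lambda_{\le k}(+)&=\#\lambda_{\le k},&\#\Lambda_{\le k}(-)&=\#\mu_{\le k}&&\text{if $k$ is even},\\
\#\Lambda_{\le k}(+)&=\#S_{\le k},&\#\Lambda_{\le k}(-)&=s+\#\nu_{\le k}&&\text{if $k$ is odd}.
\end{align*}
\item The map $\tau\mapsto(T_1,T_2,\nu)$ is a bijection onto the set of triples formed by two standard tableaux of size $n$ and a partition $\nu$ such that both shapes arise from $\nu$ by adding a vertical strip. On permutations it is the Robinson--Schensted correspondence.
\end{enumerate}
\end{theorem}

The idea of our proof is to put the graph of $\sigma$ in the plane and to place the unmatched indices on two antidiagonals, one on each side of it. The result is the graph of one permutation $w$. The \emph{whole} conormal space, with its four blocks together, is then $\fn\cap{}^w\fn$ (Lemma~\ref{L:space}), and multiplying blocks amounts to taking powers in this algebra (Lemma~\ref{L:product}). This gives a single formula for both maps (Theorem~\ref{T:formula}), valid for all $p,q,r$ and all orbits.

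\subsection{Image of the conormal variety}\label{s:image}
Still for $p=q=r=n$, let $\Lambda_0$ be the signed diagram with two rows of length $n$ that begin with opposite signs. Let $\Lambda_\pm$ have two rows that both begin with $\pm$, of lengths $(n,n)$ if $n$ is even and $(n+1,n-1)$ if $n$ is odd. Write $\fO_\Lambda$ for the orbit labelled by $\Lambda$. The same formula gives the following result.

\begin{theorem}[{\cite[Theorem 1.6]{FN1}}]\label{T:image}
We have $\overline{\pi_\fk(\cY)}=\cN_\fk$. If $n=1$, then $\overline{\pi_\fs(\cY)}=\cN_\fs$. If $n\ge2$, then $\overline{\pi_\fs(\cY)}$ has exactly three irreducible components, the closures of $\fO_{\Lambda_0}$, $\fO_{\Lambda_+}$ and $\fO_{\Lambda_-}$. They have dimension $2(n^2-n)$, except that for odd $n$ the last two have dimension $2(n^2-n)+1$.
\end{theorem}

\subsection{}
We now compare the proof with earlier work. The ideas of padding $\sigma$ with decreasing sequences and of reducing to Steinberg's theorem are due to Fresse and Nishiyama. In \cite{FN1} they make four reductions. Two auxiliary permutations give $\Phi$. For the odd columns of $\Lambda$ they first settle the case of a permutation. They then transfer the answer along two further constructions, an enlargement $\widehat\tau$ and a contraction $\tau'$, each with its own lemma and induction \cite[\S\S10.2--10.6]{FN1}. Up to relabelling and inversion, their four permutations are the sets $Q^{\eps\eta}$ below, and $\widehat\tau$ is our $P$. Lemmas~\ref{L:space} and~\ref{L:product} replace all these reductions, and their proofs use no induction and no special case.

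In \cite{FN2} the same authors calculate both maps for all $p,q,r$ and all orbits, treating the two maps in turn in \S4 of that paper. We use their notation $I,J,L,L',M,M'$. Theorem~\ref{T:formula} is a uniform version of their result, and we claim novelty only for the proof. Our proof of Theorem~\ref{T:main}(3) is essentially the one in \cite{FN1}, which is already short.

Singh \cite{Si} also works with a single enlargement of a partial permutation, by embedding a matrix Schubert variety into a Schubert variety. He calculates a different signed diagram, that of the pair $(\tau,y)$, and obtains a different bijection. The view of $\fn\cap{}^w\fn$ as a space of matrices supported on a poset goes back to Gansner \cite{Ga} and Saks; see \cite{BF}.

\subsection{Organization of the paper}
Part~1 lists the classical facts that we use. They are also inputs of \cite{FN1}, and no result of \cite{FN1} or \cite{FN2} is assumed. In Part~2 we classify the orbits (Section~\ref{s:orbits}) and prove the general formula (Section~\ref{s:formula}). Part~3 deduces Theorems~\ref{T:main} and~\ref{T:image}.

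\part{Preliminaries}

\section{Tableaux and nilpotent orbits}

\subsection{The Robinson--Schensted correspondence}\label{s:tableaux}
The facts in this subsection are in \cite[Chapters 1, 2, 4]{Fu}. Our tableaux have distinct integer entries. For a word $u$, let $\Ins(u)$ be the tableau obtained by row-inserting its letters from left to right. The product $*$ of tableaux is associative and satisfies $\Ins(uv)=\Ins(u)*\Ins(v)$. The column $[X]$ is $\Ins$ of the decreasing word on the set $X$.

A \emph{configuration} is a finite set $Q$ of points $\alpha=(\alpha_1,\alpha_2)\in\mathbb{Z}^2$ with distinct first coordinates and distinct second coordinates. We identify a bijection $\sigma$ with the configuration $\{(\sigma(j),j)\}$. Let $\RS_1(Q)$ be $\Ins$ of the word of first coordinates, the points being listed by increasing second coordinate. Define $\RS_2(Q)$ by exchanging the two coordinates. By the symmetry theorem, $\RS_2(Q)$ is also the recording tableau of the insertion that defines $\RS_1(Q)$. The map $Q\mapsto(\RS_1(Q),\RS_2(Q))$ is a bijection from configurations to pairs of tableaux of the same shape. We denote this shape by $\sh(Q)$.

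\begin{lemma}[{\cite[\S1.1]{Fu}}]\label{L:pieri}
Fix a partition $\nu$, and consider the pairs $(U,X)$ formed by a tableau of shape $\nu$ and a finite set of integers not occurring in it. Each of the maps $(U,X)\mapsto U*[X]$ and $(U,X)\mapsto[X]*U$ is a bijection onto the set of tableaux whose shape is $\nu$ plus a vertical strip. In the row insertion that produces $U*[X]$, the new boxes appear from top to bottom.
\end{lemma}

The assertion on $[X]*U$ is the transpose of the statement in \cite{Fu} on inserting an increasing word.

\subsection{Steinberg's theorem}\label{s:steinberg}
Write $\alpha\prec\beta$ if $\alpha_1<\beta_1$ and $\alpha_2<\beta_2$. For a configuration $Q$, put
\[
\fn(Q)=\{(z_{\alpha\beta})_{\alpha,\beta\in Q}:\ z_{\alpha\beta}=0\text{ unless }\alpha\prec\beta\}.
\]
After an increasing relabelling of each coordinate, $Q$ is a permutation $w$ and $\fn(Q)=\fn\cap{}^w\fn$.

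\begin{theorem}[Steinberg \cite{St}]\label{T:St}
The matrices of Jordan type $\sh(Q)$ contain a dense open subset of $\fn(Q)$.
\end{theorem}

For a partition $\kappa$, put $\rho_k(\kappa)=|\kappa|-\#\kappa_{\le k}$. This is the rank of the $k$-th power of a nilpotent matrix of type $\kappa$.

\subsection{Signed Young diagrams}\label{s:signed}
A signed Young diagram has $p$ signs $+$ and $q$ signs $-$, alternating along each row, and is taken up to the order of its rows. Such diagrams label the $K$-orbits $\fO_\Lambda\subset\cN_\fs$. Put $\rho^\eta_k(\Lambda)=\dim V^\eta-\#\Lambda_{\le k}(\eta)$. By \cite{Oh}, we have
\begin{align}
y\in\fO_\Lambda&\iff\rank(y^k|_{V^\eta})=\rho_k^\eta(\Lambda)\ \text{ for all }k,\eta,\label{e:orbit}\\
\fO_\Lambda\subset\overline{\fO_{\Lambda'}}&\iff\rho_k^\eta(\Lambda)\le\rho_k^\eta(\Lambda')\ \text{ for all }k,\eta,\label{e:closure}
\end{align}
where $y\in\fs$. The dimension of $\fO_\Lambda$ is half that of the $\GL(V)$-orbit containing it \cite{KR}. So if the columns of $\Lambda$ have lengths $c_1,c_2,\dots$, then by \cite[\S6.1]{CM}
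\begin{equation}\label{e:dim}
\dim\fO_\Lambda=\tfrac12\Bigl((p+q)^2-\sum\nolimits_i c_i^2\Bigr).
\end{equation}

\part{The two moment maps on an arbitrary orbit}

\section{Representatives of the $K$-orbits in $\fX$}\label{s:orbits}

In this part $p,q,r$ are arbitrary, and $F^\pm$ are the standard flags. A \emph{parameter} $\omega$ consists of two decompositions
\[
\{1,\dots,p\}=I\sqcup L\sqcup L',\qquad\{1,\dots,q\}=J\sqcup M\sqcup M'
\]
with $|J|+|L|+|M|=r$, and a bijection $\sigma:J\to I$. Let $W_\omega$ be the span of the vectors
\begin{equation}\label{e:basis}
e^+_{\sigma(j)}+e^-_j\ \ (j\in J),\qquad e^+_\ell\ \ (\ell\in L),\qquad e^-_m\ \ (m\in M).
\end{equation}

\begin{theorem}\label{T:orbits}
Every $K$-orbit in $\fX$ contains $(F^+,F^-,W_\omega)$ for exactly one parameter $\omega$.
\end{theorem}

\begin{proof}
We have to classify the subspaces $W$ under the stabilizer $B_K$ of $(F^+,F^-)$. For $v=v^++v^-\in V$, let $h^\pm(v)$ be the least $i\ge0$ with $v^\pm\in F_i^\pm$. The subspaces $W_i^\pm=\{v\in W:h^\pm(v)\le i\}$ form two filtrations of $W$. By the Bruhat decomposition, some basis of $W$ contains a basis of every $W_i^+$ and of every $W_i^-$. Since $\dim W_i^\pm/W_{i-1}^\pm\le1$ for $i\ge1$, no two basis vectors share a nonzero value of $h^+$, or of $h^-$. Hence there is $b\in B_K$ with $be^\pm_{h^\pm(v)}=v^\pm$ for every nonzero component $v^\pm$ of a basis vector $v$. Then $b^{-1}$ carries the basis to a family of the form \eqref{e:basis}.

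The numbers $\dim W\cap(F_i^++F_j^-)$ are $B_K$-invariant. For $W=W_\omega$ they count the vectors \eqref{e:basis} with $h^+\le i$ and $h^-\le j$, because these vectors have disjoint supports. So they determine $\omega$.
\end{proof}

For $p=q=r=n$, the vectors \eqref{e:basis} are the columns, in some order, of a rank $n$ matrix made of two partial permutations. Thus Theorem~\ref{T:orbits} contains \cite[Theorem 8.1]{FN1}.

\section{The conormal space and its permutation}\label{s:formula}

Fix a parameter $\omega$. The fibre of $\cY$ over $(F^+,F^-,W_\omega)$ is the vector space
\[
\cD_\omega=\{x:\ \im x\subset W_\omega\subset\ker x,\ \ x_{++}\text{ and }x_{--}\text{ strictly upper triangular}\}.
\]
The conormal bundle is the $K$-saturation of this fibre. Hence $\Xi_\fk(\omega)$ and $\Xi_\fs(\omega)$ are the orbits of $x^\theta$ and $x^{-\theta}$ for generic $x\in\cD_\omega$.

Put $N=p+q+1$ and $E=\{(\sigma(j),j):j\in J\}$, and define
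\begin{align*}
A^+&=\{(\ell,-\ell):\ell\in L\},& C^+&=\{(\ell,N-\ell):\ell\in L'\},\\
A^-&=\{(-m,m):m\in M\},& C^-&=\{(N-m,m):m\in M'\}.
\end{align*}
Let $A=A^+\cup A^-$ and $C=C^+\cup C^-$. The set
\[
P=A\cup E\cup C
\]
is a configuration. Indeed, the first coordinate is negative on $A^-$, runs through $1,\dots,p$ on $A^+\cup E\cup C^+$, and exceeds $p$ on $C^-$; the second coordinate behaves symmetrically. For signs $\eps,\eta$, put
\[
Q^{\eps\eta}=A^\eps\cup E\cup C^\eta,\qquad\lambda^{\eps\eta}=\sh(Q^{\eps\eta}).
\]
Note that $|Q^{\eta\eta}|=\dim V^\eta$.

\begin{theorem}\label{T:formula}
We have $\Xi_\fk(\omega)=(\lambda^{++},\lambda^{--})$. The signed diagram $\Lambda=\Xi_\fs(\omega)$ is given by
\[
\rho_k^\eta(\Lambda)=\rho_k(\lambda^{\eps\eta}),\qquad\text{where }\eps=(-1)^k\eta,\ k\ge0.
\]
\end{theorem}

The proof rests on two lemmas. For $\alpha=(i,j)\in P$, put $e_\alpha^+=e_i^+$ and $e_\alpha^-=e_j^-$, with the convention that a vector whose index is out of range is zero. Thus the $e^\eps_\alpha$ with $\alpha\in Q^{\eps\eps}$ form the standard basis of $V^\eps$, and the others vanish. We view them as column vectors in $V$ and write $f^\eps_\alpha$ for their transposes.

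The vectors $e^+_\alpha+e^-_\alpha$ with $\alpha\in A\cup E$ are the basis \eqref{e:basis} of $W_\omega$. The $p+q-r$ forms $f^+_\beta-f^-_\beta$ with $\beta\in E\cup C$ are independent and vanish on $W_\omega$, so they form a basis of its annihilator. Therefore the maps $x$ with $\im x\subset W_\omega\subset\ker x$ are exactly the maps
\[
x(z)=\sum_{\alpha,\beta}z_{\alpha\beta}\,(e^+_\alpha+e^-_\alpha)(f^+_\beta-f^-_\beta),
\]
where $z$ is a uniquely determined $P\times P$ matrix supported on $(A\cup E)\times(E\cup C)$. The blocks of $x=x(z)$ are
\begin{equation}\label{e:blocks}
x_{\eps\eta}=\eta\sum_{\alpha\in A^\eps\cup E}\ \sum_{\beta\in E\cup C^\eta}z_{\alpha\beta}\,e^\eps_\alpha f^\eta_\beta .
\end{equation}

\begin{lemma}\label{L:space}
The map $z\mapsto x(z)$ is a linear isomorphism from $\fn(P)$ onto $\cD_\omega$.
\end{lemma}

\begin{proof}
The sum of the two coordinates is $0$ on $A$, is $N$ on $C$, and lies strictly in between on $E$. So the points of $A$ are minimal and those of $C$ are maximal, and every element of $\fn(P)$ is supported on $(A\cup E)\times(E\cup C)$.

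Let $z$ be any matrix supported there. The terms of \eqref{e:blocks} involve distinct matrix units. Moreover, the pairs $(\alpha,\beta)$ absent from $x_{++}$ have $\alpha\in A^-$ or $\beta\in C^-$, and they satisfy $\alpha_1<\beta_1$ automatically. Hence $x_{++}$ is strictly upper triangular if and only if $z_{\alpha\beta}\ne0$ implies $\alpha_1<\beta_1$. In the same way, $x_{--}$ is strictly upper triangular if and only if $z_{\alpha\beta}\ne0$ implies $\alpha_2<\beta_2$. Together these conditions say that $z\in\fn(P)$.
\end{proof}

Let $z^{\eps\eta}$ denote the principal submatrix of $z$ on $Q^{\eps\eta}$.

\begin{lemma}\label{L:product}
Let $z\in\fn(P)$ and $x=x(z)$. For $k\ge1$ and any signs $\eps=\eps_0,\eps_1,\dots,\eps_k=\eta$, we have
\[
\rank\bigl(x_{\eps_0\eps_1}x_{\eps_1\eps_2}\cdots x_{\eps_{k-1}\eps_k}\bigr)=\rank\,(z^{\eps\eta})^k .
\]
\end{lemma}

\begin{proof}
Let $\delta$ be a sign, $\beta\in E\cup C^\delta$ and $\alpha\in A^\delta\cup E$. The scalar $f^\delta_\beta e^\delta_\alpha$ is $1$ if $\alpha=\beta\in E$, and is $0$ otherwise. So by \eqref{e:blocks} the product of blocks equals
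\[
\pm\sum_{\alpha\in A^\eps\cup E}\ \sum_{\beta\in E\cup C^\eta}\Bigl(\sum_{\gamma_1,\dots,\gamma_{k-1}\in E}z_{\alpha\gamma_1}z_{\gamma_1\gamma_2}\cdots z_{\gamma_{k-1}\beta}\Bigr)e^\eps_\alpha f^\eta_\beta .
\]
The columns of $z$ indexed by $A$ and its rows indexed by $C$ are zero. Hence the inner sum is the $(\alpha,\beta)$ entry of $(z^{\eps\eta})^k$, and all remaining entries of $(z^{\eps\eta})^k$ vanish. The two matrices in the statement therefore agree up to sign, relabelling, and zero rows and columns.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:formula}]
Each map $z\mapsto z^{\eps\eta}$ is a linear surjection from $\fn(P)$ onto $\fn(Q^{\eps\eta})$. By Lemma~\ref{L:space} and Theorem~\ref{T:St}, for generic $x=x(z)\in\cD_\omega$ all four matrices $z^{\eps\eta}$ have Jordan type $\lambda^{\eps\eta}$. The rank in Lemma~\ref{L:product} is then $\rho_k(\lambda^{\eps\eta})$.

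With constant signs, the product in that lemma is $(x_{\eta\eta})^k$. So $x_{\eta\eta}$ has Jordan type $\lambda^{\eta\eta}$. With alternating signs, the product is the restriction of $(x^{-\theta})^k$ to $V^\eta$, and $\eps=(-1)^k\eta$. So $x^{-\theta}$ is nilpotent, and \eqref{e:orbit} gives its orbit.
\end{proof}

\begin{corollary}\label{C:explicit}
The partitions $\lambda^{++}$ and $\lambda^{--}$ are the shapes of
\[
[L]*\RS_1(\sigma)*[L']\qquad\text{and}\qquad[M]*\RS_2(\sigma)*[M'].
\]
For $\Lambda=\Xi_\fs(\omega)$ and $\eps=(-1)^k\eta$, we have
\begin{equation}\label{e:count}
\#\Lambda_{\le k}(\eta)=\#\lambda^{\eps\eta}_{\le k}+|A^\eta|-|A^\eps|.
\end{equation}
\end{corollary}

\begin{proof}
List $Q^{++}$ by increasing second coordinate. The first coordinates then read $L$ in decreasing order, the word of $\sigma$, and $L'$ in decreasing order. So the first tableau is $\RS_1(Q^{++})$. Symmetrically, the second is $\RS_2(Q^{--})$. Formula \eqref{e:count} restates the theorem, because $\dim V^\eta-|Q^{\eps\eta}|=|A^\eta|-|A^\eps|$.
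\end{proof}

\part{Partial permutations and the exotic nilpotent variety}

\section{Proof of Theorem \ref{T:main}}\label{s:proofmain}

From now on $p=q=r=n$. We use the notation of Section~\ref{s:main}. The subspace $\{(\tau v,v)\}$ is $W_\omega$ for the parameter given by $\sigma$, $M$, $L'$ and $L=M'=\emptyset$. Thus $A^+=C^-=\emptyset$ and $|A^-|=s$, so that
\[
Q^{+-}=E,\qquad Q^{-+}=P=A^-\cup Q^{++}.
\]

\subsection{Part (1)}
Corollary~\ref{C:explicit} gives $\Xi_\fk(\tau)=(\lambda^{++},\lambda^{--})=(\lambda,\mu)$. The maps $x$ with $\im x\subset W_\omega\subset\ker x$ are the matrices
\[
x=\begin{pmatrix}\tau\\1\end{pmatrix}y\begin{pmatrix}1&-\tau\end{pmatrix},
\]
where $y$ is any $n\times n$ matrix. Their diagonal blocks are $\tau y$ and $-y\tau$. Hence $\Phi(\tau)=\Xi_\fk(\tau)$.

\subsection{Part (2)}
For even $k$ the assertion is \eqref{e:count}. For odd $k$, formula \eqref{e:count} reads
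\[
\#\Lambda_{\le k}(-)=\#\nu_{\le k}+s,\qquad\#\Lambda_{\le k}(+)=\#\sh(P)_{\le k}-s.
\]
It remains to see that $\sh(P)=\sh([M]*\widehat T_2)$. The points of $A^-$ have the smallest first coordinates in $P$, and their second coordinates decrease as the first increase. So $\RS_2(P)=[M]*\RS_2(Q^{++})$. Now $\RS_2(Q^{++})$ is the recording tableau of the insertion $\RS_1(\sigma)*[L']$. By Lemma~\ref{L:pieri}, it consists of $\RS_2(\sigma)$ together with the second coordinates of $C^+$, which exceed $n$, placed in increasing order from top to bottom. This is $\widehat T_2$ up to an increasing relabelling of the entries greater than $n$. Such a relabelling does not affect the shape of the product with $[M]$.

\subsection{Part (3)}
A partial permutation is the same as a configuration $\sigma\subset\{1,\dots,n\}^2$. It is therefore the same as a pair of tableaux $U_1=\RS_1(\sigma)$, $U_2=\RS_2(\sigma)$ of a common shape $\nu$, with entries in $\{1,\dots,n\}$. The sets $L'$ and $M$ are the complements of their sets of entries. For fixed $\nu$, Lemma~\ref{L:pieri} says that $U_1\mapsto U_1*[L']$ and $U_2\mapsto[M]*U_2$ are bijections onto the standard tableaux of size $n$ whose shape is $\nu$ plus a vertical strip. If $\tau$ is a permutation, then $L'=M=\emptyset$ and $T_i=U_i$. \qed

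\begin{example}
Let $n=3$ and $\tau=\mathrm{diag}(1,1,0)$. Then $E=\{(1,1),(2,2)\}$, $A^-=\{(-3,3)\}$ and $C^+=\{(3,4)\}$. We find
\[
\lambda^{++}=(3),\qquad\lambda^{--}=(2,1),\qquad\lambda^{+-}=(2),\qquad\lambda^{-+}=(3,1).
\]
By \eqref{e:count}, the first one, two and three columns of $\Lambda$ contain $1,2,3$ signs $+$ and $2,3,3$ signs $-$. So the rows of $\Lambda$ are $({+}{-}{+})$, $({-}{+})$, $({-})$, in agreement with \cite[Figure 2]{FN1}.
\end{example}

\section{Proof of Theorem \ref{T:image}}

Here $\omega$ is again an arbitrary parameter, with $p=q=r=n$. The closure of $\pi_\fs(\cY)$ is the union of the closures of the finitely many orbits $\Xi_\fs(\omega)$, and likewise for $\pi_\fk$. Write $t_+=\max(t,0)$. Counting signs shows that each of $\Lambda_0,\Lambda_-,\Lambda_+$ satisfies
\begin{equation}\label{e:three}
\rho_k^\pm=(n-k)_+\ \ (k\text{ even}),\qquad\rho_k^\pm=(n\pm c-k)_+\ \ (k\text{ odd}),
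\end{equation}
with $c=0,1,-1$, respectively.

Put $d=|M|-|L|$ and $\Lambda=\Xi_\fs(\omega)$. We have $|Q^{++}|=|Q^{--}|=n$, $|Q^{-+}|=n+d$ and $|Q^{+-}|=n-d$. Any partition $\kappa$ satisfies $\rho_k(\kappa)\le(|\kappa|-k)_+$, with equality if it has one row. So Theorem~\ref{T:formula} gives
\begin{equation}\label{e:bound}
\rho_k^\pm(\Lambda)\le(n-k)_+\ \ (k\text{ even}),\qquad\rho_k^\pm(\Lambda)\le(n\pm d-k)_+\ \ (k\text{ odd}),
\end{equation}
with equality if $P$ is a chain for $\prec$. For odd $k$ we also have $\rho_k^\pm(\Lambda)\le\rho_{k-1}^\pm(\Lambda)\le(n+1-k)_+$. Comparing with \eqref{e:three} and using \eqref{e:closure}, we see that $\fO_\Lambda$ lies in the closure of $\fO_{\Lambda_0}$, $\fO_{\Lambda_-}$ or $\fO_{\Lambda_+}$ according as $d=0$, $d>0$ or $d<0$.

These three orbits are attained, because $P$ is a chain for each of the following parameters:
\begin{itemize}
\item $\sigma(j)=j$ for $1\le j\le n$, and $L=M=\emptyset$, where $d=0$;
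\item $\sigma(j)=j-1$ for $2\le j\le n$, and $L=\emptyset$, $M=\{1\}$, where $d=1$;
\item $\sigma(j)=j+1$ for $1\le j\le n-1$, and $L=\{1\}$, $M=\emptyset$, where $d=-1$.
\end{itemize}
Hence $\overline{\pi_\fs(\cY)}$ is the union of their closures. These parameters also have $\Xi_\fk(\omega)=((n),(n))$, which is the dense orbit of $\cN_\fk$.

If $n=1$, the closures of $\fO_{\Lambda_\pm}$ are the two lines that make up $\cN_\fs$. If $n\ge2$, the pairs $(\rho_1^+,\rho_1^-)$ for the three diagrams are $(n-1,n-1)$, $(n,n-2)$ and $(n-2,n)$. By \eqref{e:closure}, none of the three closures contains another, so they are the irreducible components. Finally, \eqref{e:dim} gives dimension $2(n^2-n)$ for the shape $(n,n)$ and $2(n^2-n)+1$ for the shape $(n+1,n-1)$. \qed

\section*{Index of notation}

\begin{itemize}
\item[\ref{s:setting}] $V^\pm$, $K$, $x_{\eps\eta}$, $x^{\pm\theta}$, $\fX$, $\cY$, $\pi_\fk$, $\pi_\fs$, $\Xi_\fk$, $\Xi_\fs$
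\item[\ref{s:main}] $\Phi$, $T_1$, $T_2$, $\widehat T_2$, $S$, $\#\lambda_{\le k}$, $\#\Lambda_{\le k}(\eta)$
\item[\ref{s:image}] $\Lambda_0$, $\Lambda_\pm$, $\fO_\Lambda$
\item[\ref{s:tableaux}] $*$, $[X]$, $\RS_1$, $\RS_2$, $\sh(Q)$
\item[\ref{s:steinberg}] $\prec$, $\fn(Q)$, $\rho_k$
\item[\ref{s:signed}] $\rho_k^\eta$
\item[\S\ref{s:orbits}] $\omega$, $I$, $J$, $L$, $L'$, $M$, $M'$, $W_\omega$
\item[\S\ref{s:formula}] $\cD_\omega$, $A^\pm$, $E$, $C^\pm$, $P$, $Q^{\eps\eta}$, $\lambda^{\eps\eta}$, $x(z)$, $z^{\eps\eta}$
\end{itemize}

\end{document}
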